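\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\Erg}{\mathcal E}
\newcommand{\bX}{\mathbf X}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Bracketing, the Gap Dimension and the Exact Uniform Law of Large Numbers for Ergodic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F$ be a countable family of functions on a complete separable metric space. Adams and Nobel showed that if $\F$ is uniformly bounded and has finite gap dimension at resolution $\gamma$, then its asymptotic discrepancy on every ergodic process is at most $10\gamma$. A theorem of van Handel lowers this to $2\gamma$. We replace these bounds by an identity. For every marginal distribution $\mu$ and every countable family of $\mu$-integrable functions, the largest asymptotic discrepancy over ergodic processes with marginal $\mu$ equals a one-sided bracketing radius of $\F$. In particular, the Blum--DeHardt law of large numbers has a converse: for families with bounded means, finite bracketing numbers are necessary as well as sufficient for uniform convergence on all such processes. The largest discrepancy is attained by $\rho^*$-mixing processes with any prescribed rate and, when $\mu$ is non-atomic, by reversible Markov chains with spectral gap arbitrarily close to one. We also identify the exact distribution-free bound, which is at most $2\gamma$.
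\end{abstract}

\section{Introduction}

Fix a Borel probability measure $\mu$ on a complete separable metric space $\X$, and a non-empty countable family $\F$ of $\mu$-integrable Borel functions $f:\X\to\R$. We write $\mu f=\int f\,d\mu$, and denote by $\Erg(\mu)$ the collection of stationary ergodic processes $\bX=X_1,X_2,\ldots$ with $X_i\sim\mu$. The discrepancy and the \emph{asymptotic discrepancy} of $\F$ on $\bX\in\Erg(\mu)$ are
\[
\Gamma_m(\F:\bX)=\sup_{f\in\F}\Big|\frac1m\sum_{i=1}^m f(X_i)-\mu f\Big|,
\qquad
\Gamma(\F:\bX)=\limsup_{m\to\infty}\Gamma_m(\F:\bX).
\]
The latter is almost surely a constant in $[0,\infty]$ (Lemma \ref{Basic}). Known bounds on this constant use the following notion of complexity.

\head{Definition:} A finite set $D\subseteq\X$ is $\gamma$-shattered by $\F$ if there is a level $c\in\R$ such that, for each $D_0\subseteq D$, some $f\in\F$ exceeds $c+\gamma$ on $D_0$ and is below $c-\gamma$ on $D\setminus D_0$. The \emph{gap dimension} $\dim_\gamma(\F)$ is the supremum of the sizes of $\gamma$-shattered sets.
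\medskip

For uniformly bounded $\F$, Adams and Nobel \cite{ANgap} proved that $\dim_\gamma(\F)<\infty$ implies $\Gamma(\F:\bX)\le10\gamma$ for every ergodic $\bX$. It follows from van Handel \cite[Theorem 1.6]{vH} that $10$ may be replaced by $2$, the best possible constant. These bounds ignore the marginal distribution, and have no converse. In this paper we compute the best bound for each family and each marginal. It is expressed through the centered and symmetrized family
\[
\G=\{\pm(f-\mu f):f\in\F\}.
\]

\head{Definition:} The \emph{bracketing radius} of $\F$ under $\mu$ is
\[
b(\F,\mu)=\inf\ \max_{1\le j\le N}\int\sup_{g\in\G_j}g\,d\mu\ \in[0,\infty],
\]
where the infimum is over all finite covers $\G=\G_1\cup\cdots\cup\G_N$ by non-empty subfamilies. An integrable Borel function $h:\X\to\R$ is \emph{reachable} if, for every $\epsilon>0$ and all Borel sets $B_1,\ldots,B_n$ of positive measure, there is a single $g\in\G$ with
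\[
\mu(B_i\cap\{g>h-\epsilon\})>0\qquad\text{for } i=1,\ldots,n .
\]

Reachability is a one-sided form of shattering, with sets of positive measure in place of points and a function in place of the level. Our main result is the following.

\begin{thm}\label{Main}
For every $\mu$ and every non-empty countable family $\F$ of $\mu$-integrable Borel functions,
\[
\max_{\bX\in\Erg(\mu)}\Gamma(\F:\bX)\ =\ b(\F,\mu).
\]
When this number is finite, it also equals $\max\{\mu h: h\text{ is reachable}\}$.
\end{thm}

The upper bound on $\Gamma$ is the classical argument of Blum \cite{Blum} and DeHardt \cite{DeH}. What is new is that some process attains it. Such a process may be taken very close to independent, or purely deterministic. Recall that the interlaced mixing coefficient $\rho^*(n)$ is the supremum of $|\mathrm{Corr}(W,W')|$ over square integrable functions $W$ of $(X_i)_{i\in S}$ and $W'$ of $(X_i)_{i\in S'}$, where $S,S'$ are any index sets at distance at least $n$.

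\begin{thm}\label{Extremal}
The maximum in Theorem \ref{Main} is attained by a process of each of the following kinds.
\begin{enumerate}
\item[(a)] A process with $\rho^*(n)\le r_n$ for all $n\ge1$, where $r_1,r_2,\ldots$ are any prescribed positive numbers.
\item[(b)] If $\mu$ is non-atomic, a reversible Markov chain whose transition operator has norm at most $q$ on the mean-zero subspace of $L^2(\mu)$, where $q\in(0,1)$ is prescribed.
\item[(c)] If $b(\F,\mu)<\infty$, a process $X_i=\phi\circ T^i$, where $T$ is any prescribed invertible ergodic measure preserving transformation of a non-atomic standard probability space.
\end{enumerate}
\end{thm}

An $\epsilon$-bracket is a set $\{f:l\le f\le u\}$, where $l,u$ are integrable (possibly infinite on a null set) and $\mu(u-l)\le\epsilon$. A family has \emph{finite bracketing numbers} if, for every $\epsilon>0$, it is covered by finitely many $\epsilon$-brackets. The case $b(\F,\mu)=0$ of the theorems is a converse to the Blum--DeHardt law.

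\begin{cor}\label{Converse}
Fix positive numbers $r_1,r_2,\ldots$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma(\F:\bX)=0$ for every $\bX\in\Erg(\mu)$.
\item[(ii)] $\Gamma(\F:\bX)=0$ for every $\bX\in\Erg(\mu)$ with $\rho^*(n)\le r_n$ for all $n$.
\item[(iii)] The family $\{f-\mu f:f\in\F\}$ has finite bracketing numbers.
\end{enumerate}
If $\sup_{f\in\F}|\mu f|<\infty$, the family in (iii) may be replaced by $\F$.
\end{cor}

The radius can be much larger than the i.i.d.\ discrepancy. Let $\mu$ be the product of the uniform measures on $\X=\prod_{k\ge1}\{1,\ldots,2^k\}$, and let
\begin{equation}\label{example}
\F=\big\{I_{\{x:\,x(k)=a\}}:k\ge1,\ 1\le a\le2^k\big\}.
\end{equation}
Then $\Gamma=0$ for the i.i.d.\ process, while $b(\F,\mu)=1$ (Appendix \ref{Examples}). On the other hand, by an argument of Nobel and Dembo \cite{ND}, the asymptotic discrepancy of a $\beta$-mixing process never exceeds that of the i.i.d.\ process with the same marginal (Appendix \ref{Beta}). Thus the usual mixing conditions \cite{Bradley} fall into two groups. Under $\psi$-, $\phi$- or $\beta$-mixing the worst case is the i.i.d.\ process. Under $\rho^*$-, $\rho$- or $\alpha$-mixing, at any positive rate, the worst case is the same as under ergodicity alone. The numbers $r_n$ cannot be allowed to vanish, as finitely dependent processes are $\beta$-mixing.

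To return to the gap dimension we maximize over the marginal. A sequence $f_1,f_2,\ldots$ is \emph{Boolean $\sigma$-independent at levels $\alpha<\beta$} if for every $E\subseteq\N$ there is a point $x$ with $f_j(x)>\beta$ for $j\in E$ and $f_j(x)<\alpha$ for $j\notin E$. Let $\Delta(\F)$ be the supremum of $\beta-\alpha$ over such sequences in $\F$, with $\Delta(\F)=0$ if there are none.

\begin{thm}\label{Free}
Let $\F$ be a non-empty countable family of Borel functions on $\X$.
\begin{enumerate}
\item[(a)] If $\sup_{f\in\F}|f|$ is $\mu$-integrable, then $b(\F,\mu)\le\Delta(\F)$.
\item[(b)] If $\dim_\gamma(\F)<\infty$, then $\Delta(\F)\le2\gamma$.
\item[(c)] If $\F$ is uniformly bounded then, with the marginal unrestricted,
\[
\sup_{\bX\ \mathrm{ergodic}}\Gamma(\F:\bX)\ =\ \sup_{\bX\ \mathrm{i.i.d.}}\Gamma(\F:\bX)\ =\ \Delta(\F).
\]
\end{enumerate}
\end{thm}

For a family with integrable envelope and $\dim_\gamma(\F)<\infty$ we therefore have
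\[
\Gamma(\F:\bX)\ \le\ b(\F,\mu)\ \le\ \Delta(\F)\ \le\ 2\gamma ,
\]
and the first inequality is an equality for some $\bX\in\Erg(\mu)$. All four terms agree when $\mu$ is Lebesgue measure on $[0,1]$ and $\F$ consists of the functions $2\gamma I_C$, with $C$ a finite union of intervals with rational endpoints; here $\dim_\gamma(\F)=0$.

\paragraph{Uncountable Families}
Corollary \ref{Converse} extends to uniformly bounded families of Borel functions having a countable subfamily $\F_0$ that is dense for pointwise convergence. Indeed, (ii) passes from $\F$ to $\F_0$, and finitely many brackets covering $\F_0$ also cover $\F$, because brackets are pointwise closed.

Some such assumption is needed. Let $\mu$ be Lebesgue measure on $\R/\Z$ and let $\F$ consist of the indicators of the cosets $x+p^{-1}\Z$, with $p$ prime. We show in Appendix \ref{Examples} that $\Gamma(\F:\bX)=0$ for every $\bX\in\Erg(\mu)$, although $\F$ is not covered by finitely many $\epsilon$-brackets for any $\epsilon<1$.

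\subsection{Related Work}

For i.i.d.\ sampling from a fixed marginal, uniform convergence was characterized by Vapnik and Chervonenkis \cite{VC} and by Talagrand \cite{Tal}. Alon et al.\ \cite{ABCH} related the gap dimension to convergence that is uniform over all i.i.d.\ processes. In that setting the optimal scale was recently obtained by Aiyer et al.\ \cite{AMMSW}, and the optimal sample complexity at that scale by Alon, Hanneke, Moran and Waknine \cite{AHMW}.

For ergodic sampling, Adams and Nobel proved uniform laws for VC classes \cite{ANvc} and for families of finite gap dimension \cite{ANgap}, and showed that countable VC classes have finite bracketing numbers \cite{ANbr}. The work closest to ours is that of van Handel \cite{vH}. For separable, uniformly bounded families, he showed that three properties are equivalent: uniform convergence for all i.i.d.\ processes, finite bracketing numbers under \emph{all} measures, and the absence of Boolean $\sigma$-independent sequences. He also showed that they imply uniform convergence for stationary processes. Theorem \ref{Free} is a quantitative form of his theorem, and its proof follows his, which draws on Bourgain, Fremlin and Talagrand \cite{BFT}. Reachability is a variant of the weak density condition in \cite{vH}. The necessity argument there builds a new marginal on which i.i.d.\ sampling fails. In Theorems \ref{Main} and \ref{Extremal} the marginal is given, i.i.d.\ sampling need not fail, and the dependence has to be built instead.

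For a fixed marginal, Stute \cite{Stute} and Tops{\o}e \cite{Top} characterized the families over which setwise convergence of measures is automatically uniform. As shown in \cite{vH}, bracketing is necessary for this property, but the test sequences there are arbitrary nets of measures rather than empirical measures of a stationary process. Adams and Nobel \cite{ANce} constructed a class of sets whose uniform law holds for an i.i.d.\ process and fails for an ergodic process with the same marginal. Corollary \ref{Converse} shows that this happens for every bounded countable family that satisfies the i.i.d.\ uniform law without having finite bracketing numbers.

In \cite{ANmean} Adams and Nobel characterized, by a zero entropy condition, the classes of sets that satisfy the uniform \emph{mean} ergodic theorem for every ergodic transformation. Their converse uses Rokhlin towers, as does our Theorem \ref{Extremal}(c). A remark after Theorem 1 in the arXiv version of \cite{ANmean} restates that result with almost sure convergence. That restatement does not hold: the class (\ref{example}) has zero entropy, since the measures of its sets tend to zero, and yet has radius one. Finally, Peskir and Weber \cite{PW} gave necessary and sufficient conditions for uniform convergence in a fixed dynamical system, in terms of the ergodic averages themselves. Our results concern the worst case for a given marginal, and do not evaluate $\Gamma$ for each individual process.

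\subsection{Overview}

The proof shows that every family of positive radius contains a structure like (\ref{example}). We find independent ``digits'' on $(\X,\mu)$ such that fixing any one digit at a non-zero value nearly maximizes some $g\in\G$. We then build processes in which, over any finite stretch of time, infinitely many digits stay fixed.

Section \ref{Red} reduces the lower bound to Theorem \ref{Lower}, a statement about non-atomic measures. Section \ref{Pre} contains two preliminary lemmas. Section \ref{Out} states three propositions, which are proved in Sections \ref{Pf12} and \ref{Pf3} and combined in Section \ref{PfMain}. Theorem \ref{Free} is proved in Section \ref{PfFree}. The dependencies are as follows.
\[
\begin{array}{ccl}
\text{Theorems \ref{Main} and \ref{Extremal}}&\Leftarrow&\text{Theorem \ref{Lower}}\ +\ \text{Proposition \ref{Reach}}\ +\ \text{Lemma \ref{Basic}}\\
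&&\qquad\Uparrow\\
&&\text{Proposition \ref{Digits}}\ +\ \text{Proposition \ref{Sticky}}
\end{array}
\]

\section{Reduction to the Non-Atomic Case}\label{Red}

Let $G=\sup_{g\in\G}g=\sup_{f\in\F}|f-\mu f|$. We often omit the arguments of $b$, $\Gamma$ and $\Gamma_m$. Note that $\Gamma_m=\sup_{g\in\G}m^{-1}\sum_{i\le m}g(X_i)$. The first lemma collects standard facts.

\begin{lem}\label{Basic}
Let $\bX\in\Erg(\mu)$.
\begin{enumerate}
\item[(i)] $\Gamma$ is almost surely constant, and $\Gamma\le b$.
\item[(ii)] $b<\infty$ if and only if $\mu G<\infty$. In this case $\Gamma=\lim_m\Gamma_m=\inf_mE\Gamma_m$.
\item[(iii)] If $b=\infty$ and $\bX$ is i.i.d., then $\Gamma=\infty$.
\end{enumerate}
\end{lem}

\head{Proof:} For $m\ge2$ the triangle inequality gives
\begin{equation}\label{incr}
G(X_m)\le m\Gamma_m+(m-1)\Gamma_{m-1}.
\end{equation}
If $\mu(G=\infty)>0$, then $G(X_m)=\infty$ infinitely often and $\Gamma=\infty$. Otherwise $\Gamma$ is unchanged by deleting $X_1$, and is constant by ergodicity. Given a finite cover of $\G$, put $u_j=\sup_{g\in\G_j}g$. Then $\Gamma_m\le\max_jm^{-1}\sum_{i\le m}u_j(X_i)$, and the ergodic theorem yields $\Gamma\le\max_j\mu u_j$. This proves (i).

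The trivial cover gives $b\le\mu G$. Conversely, if $b<\infty$ then $G=\max_ju_j$ for some cover with every $u_j$ integrable. The rest of (ii) is Kingman's subadditive ergodic theorem applied to $m\Gamma_m$, as in Steele \cite{Steele}.

If $b=\infty$, then $\sum_m\mu(G>cm)=\infty$ for every $c>0$. For i.i.d.\ $\bX$, the Borel--Cantelli lemma gives $G(X_m)>cm$ infinitely often, and (\ref{incr}) gives $\Gamma\ge c/2$.\done

The lower bound in the case of finite radius rests on the following result.

\begin{thm}\label{Lower}
Suppose that $\mu$ is non-atomic, $b(\F,\mu)<\infty$, and $h$ is reachable. Then $\Erg(\mu)$ contains a process of each of the kinds (a), (b), (c) of Theorem \ref{Extremal} with $\Gamma(\F:\bX)\ge\mu h$.
\end{thm}

For kinds (a) and (c), Theorem \ref{Lower} extends at once to measures with atoms. Let $\lambda$ be Lebesgue measure on $[0,1]$, and regard $h$ and the members of $\F$ as functions on $\X\times[0,1]$ with the non-atomic measure $\mu\otimes\lambda$. The radius is unchanged. If $B\subseteq\X\times[0,1]$ has positive measure, then so does $B'=\{x:\lambda(B_x)>0\}$, where $B_x$ is the section of $B$ at $x$. Moreover, $\mu(B'\cap C)>0$ implies that $B\cap(C\times[0,1])$ has positive measure. Hence $h$ remains reachable. Projecting a process from $\X\times[0,1]$ to $\X$ preserves stationarity, ergodicity, the discrepancy, and properties (a) and (c).

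\section{Preliminaries}\label{Pre}

\subsection{Envelopes Along an Ultrafilter}

An ultrafilter $\U$ on a set $\HH$ is a collection of non-empty subsets that is closed under finite intersections and contains, for each $\K\subseteq\HH$, either $\K$ or its complement. Any collection with the finite intersection property is contained in an ultrafilter.

\begin{lem}\label{Env}
Let $\HH$ be a countable family of Borel functions with $\sup_{g\in\HH}|g|$ integrable, and let $\U$ be an ultrafilter on $\HH$. There is an integrable function $v:\X\to\R$ such that
\begin{enumerate}
\item[(i)] $\mu v=\inf_{\K\in\U}\int\sup_{g\in\K}g\,d\mu$;
\item[(ii)] whenever $\epsilon>0$ and $\mu(B)>0$, the set $\{g\in\HH:\mu(B\cap\{g>v-\epsilon\})>0\}$ belongs to $\U$.
\end{enumerate}
\end{lem}

\head{Proof:} Write $v_\K=\sup_{g\in\K}g$, and let $c$ be the infimum in (i). Choose a decreasing sequence $\K_n\in\U$ with $\mu v_{\K_n}\to c$. Let $v=\lim_nv_{\K_n}$, redefined as zero on the null set where the limit is infinite. Dominated convergence gives (i). For any $\K\in\U$,
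\[
\int\min(v,v_\K)\,d\mu=\lim_n\int\min(v_{\K_n},v_\K)\,d\mu\ \ge\ \lim_n\mu v_{\K_n\cap\K}\ \ge\ c=\mu v ,
\]
so that $v\le v_\K$ almost everywhere. If the set in (ii) were not in $\U$, its complement $\K$ would be. As $\K$ is countable, we would have $v_\K\le v-\epsilon$ almost everywhere on $B$, a contradiction.\done

\subsection{Functions of Random Sets of Coordinates}

Let $\zeta=(\zeta_e)$ be a countable collection of independent finite-valued random variables. For a finite index set $A$, let $L_A$ be the span of the products $\prod_{e\in A}w_e(\zeta_e)$ in which each factor has mean zero; $L_\emptyset$ consists of the constants. The square integrable functions of $\zeta$ are the orthogonal sum of the spaces $L_A$. This is the Hoeffding decomposition. We write $W_A$ for the component of $W$ in $L_A$. If $W$ depends only on the coordinates in a set $J$, then $W_A=0$ unless $A\subseteq J$. The next estimate is of a familiar type; compare the variance drop lemma of \cite{MB}.

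\begin{lem}\label{Corr}
Let $\zeta,\Theta,\Theta'$ be independent, and let $W=w(\zeta,\Theta)$ and $W'=w'(\zeta,\Theta')$ be square integrable with mean zero. Suppose that $w(\cdot,\theta)$ depends only on the coordinates in a set $J(\theta)$, and $w'(\cdot,\theta')$ only on those in $J'(\theta')$, where $J,J'$ are measurable. Then
\[
|E\,WW'|\ \le\ \sup_e\Big[\PP(e\in J(\Theta))\,\PP(e\in J'(\Theta'))\Big]^{1/2}\,\|W\|_2\,\|W'\|_2 .
\]
\end{lem}

\head{Proof:} Let $V=E(W\mid\zeta)$ and $V'=E(W'\mid\zeta)$. By conditional independence,
\[
E\,WW'=E\,VV'=\sum_{A\ne\emptyset}\langle V_A,V'_A\rangle .
\]
Put $c_A^2=\int\|w(\cdot,\theta)_A\|_2^2\,\PP(\Theta\in d\theta)$, so that $\sum_Ac_A^2=\|W\|_2^2$. The component $V_A$ is the average over $\theta$ of $w(\cdot,\theta)_A$, which vanishes unless $A\subseteq J(\theta)$. By the Cauchy--Schwarz inequality, for any $e\in A$,
\[
\|V_A\|_2\ \le\ \PP(A\subseteq J(\Theta))^{1/2}c_A\ \le\ \PP(e\in J(\Theta))^{1/2}c_A .
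\]
The analogous bound holds for $V'_A$ with the same $e$. Multiply the two bounds, sum over $A\neq\emptyset$, and apply Cauchy--Schwarz again.\done

\section{Outline of the Proof of Theorems \ref{Main} and \ref{Extremal}}\label{Out}

The first step converts the radius into a reachable function. The second converts a reachable function into independent digits. The third makes the digits evolve in time, and does not involve $\F$.

\subsection{Reachable Functions}

\begin{prop}\label{Reach}
If $b(\F,\mu)<\infty$, there is a reachable function $h$ with $\mu h\ge b(\F,\mu)$.
\end{prop}

\subsection{Independent Digits}

\begin{prop}\label{Digits}
Let $\mu$ be non-atomic and let $h$ be reachable. There are Borel maps $\xi_k:\X\to\{0,1,\ldots,N_k\}$, $k\ge1$, such that
\begin{enumerate}
\item[(i)] $\xi_1,\xi_2,\ldots$ are independent under $\mu$, and $\mu(\xi_k=0)\le2^{-k}$;
\item[(ii)] for all $k\ge1$ and $1\le a\le N_k$, some $g_{k,a}\in\G$ satisfies $g_{k,a}>h-1/k$ on $\{\xi_k=a\}$.
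\end{enumerate}
\end{prop}

\subsection{Sticky Processes}

For $k\ge1$ let $p_k$ be a distribution on $\{0,\ldots,N_k\}$ with $p_k(0)\le2^{-k}$. Let $p$ be the product of the $p_k$ on $\Y=\prod_k\{0,\ldots,N_k\}$.

\head{Definition:} A stationary ergodic process $(Y_i,U_i)$ in $\Y\times[0,1]$ with marginal $p\otimes\lambda$ is \emph{sticky} if, for every $m\ge1$, with probability one
\begin{equation}\label{run}
Y_1(k)=Y_2(k)=\cdots=Y_m(k)\ne0
\end{equation}
holds for infinitely many $k$.

\begin{prop}\label{Sticky}
Let $r_n$, $q$ and $T$ be as in Theorem \ref{Extremal}. There is a sticky process with each of the following properties.
\begin{enumerate}
\item[(a)] Its interlaced mixing coefficients satisfy $\rho^*(n)\le r_n$ for all $n$.
\item[(b)] $(Y_i)$ is a Markov chain whose transition operator $Q$ is self-adjoint on $L^2(p)$, with norm at most $q$ on mean-zero functions, and $(U_i)$ is i.i.d.\ and independent of $(Y_i)$.
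\item[(c)] $(Y_i,U_i)=(Y,U)\circ T^i$ for some measurable map $(Y,U)$.
\end{enumerate}
\end{prop}

\section{Proofs of Propositions \ref{Reach} and \ref{Digits}}\label{Pf12}

\head{Proof of Proposition \ref{Reach}:} Call a non-empty set $\K\subseteq\G$ small if $\int\sup_{g\in\K}g\,d\mu<b$. By the definition of $b$, finitely many small sets cannot cover $\G$. Their complements therefore belong to an ultrafilter $\U$, and no member of $\U$ is small. As $G$ is integrable, Lemma \ref{Env} applies to $\G$ and $\U$; let $h$ be the function it provides. Part (i) of the lemma gives $\mu h\ge b$. Given $\epsilon$ and $B_1,\ldots,B_n$, the $n$ subsets of $\G$ in part (ii) all lie in $\U$, and so have a common element. Thus $h$ is reachable.\done

\head{Proof of Proposition \ref{Digits}:} Suppose that $\xi_1,\ldots,\xi_{k-1}$ have been defined. Let $\pi$ consist of the cells of positive measure in the finite partition they generate, with $\pi=\{\X\}$ if $k=1$. Call a Borel set $S$ \emph{admissible} if $\mu(S)>0$, if $S\subseteq\{g>h-1/k\}$ for some $g\in\G$, and if
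\begin{equation}\label{indep}
\mu(S\cap A)=\mu(S)\mu(A)\qquad\text{for all }A\in\pi .
\end{equation}
Take a maximal collection $S_1,S_2,\ldots$ of disjoint admissible sets. It is finite or countable, since its members have positive measure. Let $R$ be the complement of its union. We claim that $\mu(R)=0$.

Suppose otherwise. Since $R$ also satisfies (\ref{indep}), each set $R\cap A$ with $A\in\pi$ has positive measure. By reachability there is one $g\in\G$ for which all the sets
\[
R_A=R\cap A\cap\{g>h-1/k\},\qquad A\in\pi,
\]
have positive measure. Let $t=\min_{A\in\pi}\mu(R_A)/\mu(A)>0$. As $\mu$ is non-atomic, each $R_A$ has a Borel subset of measure $t\mu(A)$. The union of these subsets is admissible and lies in $R$, contradicting maximality.

Now choose $N_k$ so that $S_1\cup\cdots\cup S_{N_k}$ has measure at least $1-2^{-k}$. Put $\xi_k=a$ on $S_a$ for $1\le a\le N_k$, and $\xi_k=0$ elsewhere. By (\ref{indep}), $\xi_k$ is independent of $(\xi_1,\ldots,\xi_{k-1})$. Property (ii) is part of admissibility.\done

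\section{Proof of Proposition \ref{Sticky}}\label{Pf3}

\subsection{Random Delays}

Let $D$ be a random variable in $\{0,1,2,\ldots\}$ with
\[
\PP(D\ge n)=2^{-n}\min(1,r_1,\ldots,r_n)^2,\qquad n\ge1 .
\]
The tail is strictly decreasing, so $D$ takes every value with positive probability. For $k\ge1$ and $i\in\Z$ take mutually independent variables $\zeta_{k,i}\sim p_k$, $D_{k,i}\sim D$ and $U_i\sim\lambda$, and define
\[
Y_i(k)=\zeta_{k,\,i-D_{k,i}} .
\]
The process $(Y_i,U_i)$ is a stationary coding of an i.i.d.\ sequence, hence ergodic, and its marginal is $p\otimes\lambda$. For fixed $m$, the events
\[
\{\zeta_{k,0}\ne0\text{ and }D_{k,i}=i\text{ for }1\le i\le m\},\qquad k\ge1,
\]
are independent. Each implies (\ref{run}) and has probability at least $\frac12\prod_{i=1}^m\PP(D=i)$, a positive number that does not depend on $k$. By the Borel--Cantelli lemma the process is sticky.

Let $S,S'$ be index sets at distance at least $n\geq 1$. Let $\Theta$ consist of the variables $D_{k,i}$ and $U_i$ with $i\in S$, and define $\Theta'$ likewise from $S'$. Then $\zeta,\Theta,\Theta'$ are independent. Given $\Theta$, a function of $(Y_i,U_i)_{i\in S}$ depends on $\zeta$ only through the coordinates in
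\[
J=\{(k,i-D_{k,i}):k\ge1,\ i\in S\},
\qquad\text{and}\qquad
\PP((k,j)\in J)\le\sum_{i\in S}\PP(D=i-j).
\]
The same is true for $S'$, with a set $J'$. For any $j$, the interval $\{j,\ldots,j+n-1\}$ misses at least one of $S$ and $S'$. If it misses $S$, the sum above is at most $\PP(D\ge n)\le r_n^2$, and similarly if it misses $S'$. Therefore $\PP(e\in J)\,\PP(e\in J')\le r_n^2$ for every coordinate $e$. Lemma \ref{Corr} gives $\rho^*(n)\le r_n$, which proves (a).

\subsection{Lazy Resampling}

Let $Y_1\sim p$. At each step, and independently for each $k$, keep the $k$th digit with probability $q$, and otherwise replace it with a fresh sample from $p_k$. The transition operator $Q$ of this stationary chain is the usual noise operator: it multiplies the space $L_A$ in the Hoeffding decomposition of $L^2(p)$ by $q^{|A|}$. It is therefore self-adjoint, with norm at most $q$ on mean-zero functions. Let $(U_i)$ be an independent i.i.d.\ uniform sequence. The chain $(Y_i,U_i)$ satisfies the same norm bound, and so is ergodic. The events (\ref{run}) are independent as $k$ varies, and each has probability at least $q^{m-1}/2$. Thus the process is sticky, which proves (b).

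\subsection{Rokhlin Towers}

Let $T$ act on $(\Omega,\PP)$. We define independent random variables $Y(1),\varepsilon_1,Y(2),\varepsilon_2,\ldots$ on $\Omega$ in turn, with $Y(k)\sim p_k$ and $\varepsilon_k$ uniform on $\{0,1\}$. Let $\pi$ be the finite partition generated by the variables preceding $Y(k)$, and let $L=2^{k+1}$. As $T$ is ergodic and $\PP$ is non-atomic, Rokhlin's lemma provides a set $B$ such that $B,TB,\ldots,T^{L-1}B$ are disjoint and their union has probability at least $1-1/L$.

Partition $B$ by the cells of $\bigvee_{j=0}^{L-1}T^{-j}\pi$. Split each resulting piece $C$ into sets $C_a$ with $\PP(C_a)=p_k(a)\PP(C)$, and put $Y(k)=a$ on $T^jC_a$ for $0\le j<L$. Outside the tower, define $Y(k)$ by splitting the trace of each cell of $\pi$ in the same proportions. Every cell of $\pi$ is the disjoint union of this trace and some of the sets $T^jC$. Hence $Y(k)$ has law $p_k$ and is independent of $\pi$. Then define $\varepsilon_k$ by halving each cell of the partition generated by $\pi$ and $Y(k)$.

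Let $Y=(Y(k))_{k\ge1}$ and $U=\sum_k2^{-k}\varepsilon_k$, so that $(Y,U)\sim p\otimes\lambda$. We have $Y(k)\circ T=Y(k)$ on every level of the $k$th tower below the top, and so $\PP(Y(k)\circ T\ne Y(k))\le2/L=2^{-k}$. For the ergodic process $(Y,U)\circ T^i$, the event (\ref{run}) therefore fails with probability at most $m2^{-k}$. By the Borel--Cantelli lemma it holds for all large $k$, which proves (c).\done

\section{Proofs of Theorems \ref{Main}, \ref{Extremal} and \ref{Lower}}\label{PfMain}

\head{Proof of Theorem \ref{Lower}:} Take $\xi=(\xi_k)$ from Proposition \ref{Digits}, and let $p_k$ be the law of $\xi_k$. Then $\xi$ has law $p$. Since $\X$ is a standard Borel space, $\mu$ has a regular conditional distribution given $\xi$, and this kernel can be realized with a uniform random variable \cite[Theorem 6.3 and Lemma 3.22]{Kal}. That is, there is a Borel map $\Psi:\Y\times[0,1]\to\X$ such that, when $(Y,U)\sim p\otimes\lambda$,
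\[
\Psi(Y,U)\sim\mu\qquad\text{and}\qquad\xi(\Psi(Y,U))=Y\ \text{ almost surely.}
\]
Let $(Y_i,U_i)$ be any sticky process, and put $X_i=\Psi(Y_i,U_i)$. Then $\bX\in\Erg(\mu)$.

Fix $m$. With probability one there are infinitely many $k$ for which $\xi_k(X_1),\ldots,\xi_k(X_m)$ have a common value $a\ne0$. For each such $k$,
\[
\Gamma_m(\F:\bX)\ \ge\ \frac1m\sum_{i=1}^mg_{k,a}(X_i)\ >\ \frac1m\sum_{i=1}^mh(X_i)-\frac1k .
\]
Letting $k\to\infty$ gives $\Gamma_m\ge m^{-1}\sum_{i\le m}h(X_i)$ almost surely, for every $m$. The ergodic theorem now yields $\Gamma(\F:\bX)\ge\mu h$.

Properties (a) and (c) of Proposition \ref{Sticky} pass directly to $\bX$. In case (b), let $M:L^2(p)\to L^2(\mu)$ be the isometry $Mw=w\circ\xi$. Its adjoint is $M^*w(y)=\int_0^1w(\Psi(y,u))\,du$. For $w\in L^2(\mu)$,
\[
E\big[w(X_{i+1})\mid (Y_j,U_j)_{j\le i}\big]=(QM^*w)(Y_i)=(MQM^*w)(X_i).
\]
Hence $\bX$ is a Markov chain with transition operator $MQM^*$. This operator is self-adjoint, so the chain is reversible. It has norm at most $q$ on mean-zero functions, because $M^*$ is a contraction that preserves means.\done

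\head{Proof of Theorems \ref{Main} and \ref{Extremal}:} By Lemma \ref{Basic}, $\Gamma\le b$ for every process in $\Erg(\mu)$. If $b=\infty$, equality holds for the i.i.d.\ process, which is of kinds (a) and (b). Suppose that $b<\infty$. By Theorem \ref{Lower} and its extension in Section \ref{Red}, for each reachable $h$ there is a process of each required kind with
\[
\mu h\ \le\ \Gamma(\F:\bX)\ \le\ b .
\]
For the function $h$ of Proposition \ref{Reach}, both inequalities are equalities.\done

\head{Proof of Corollary \ref{Converse}:} By Theorems \ref{Main} and \ref{Extremal}, each of (i) and (ii) is equivalent to $b=0$. If $b=0$ and $\epsilon>0$, there are integrable functions $u_1,\ldots,u_N$ with $\mu u_j\le\epsilon$ such that each $g\in\G$ lies below some $u_j$. Each $f-\mu f$ then lies in one of the $2\epsilon$-brackets $[-u_i,u_j]$. Conversely, an $\epsilon$-bracket $[l,u]$ containing a function of mean zero has $\mu u\le\epsilon$ and $\mu(-l)\le\epsilon$. So (iii) implies $b\le\epsilon$ for every $\epsilon>0$.

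If the means are bounded, cover their range by finitely many intervals of length $\epsilon$. Shifting the endpoints of brackets by the endpoints of these intervals turns a finite cover of either family by $\epsilon$-brackets into a finite cover of the other by $2\epsilon$-brackets.\done

\section{Proof of Theorem \ref{Free}}\label{PfFree}

\head{Proof of (a):} The radius $b$ is finite, and we may assume it is positive. For non-empty $\K\subseteq\F$ let
\[
\mathrm{osc}(\K)=\int\Big(\sup_{f\in\K}f-\inf_{f\in\K}f\Big)\,d\mu .
\]
Both $\sup_{f\in\K}(f-\mu f)$ and $\sup_{f\in\K}(\mu f-f)$ have integral at most $\mathrm{osc}(\K)$. Hence $\F$ is not a finite union of sets with $\mathrm{osc}(\K)<b$, and there is an ultrafilter $\U$ on $\F$ containing no such set. Lemma \ref{Env}, applied to $\F$ and to $-\F$, gives functions $v$ and $-u$ respectively. As $\U$ is closed under intersections,
\[
\mu(v-u)=\inf_{\K\in\U}\mathrm{osc}(\K)\ge b .
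\]
Fix $0<s<b$. The set $\{v-u>s\}$ has positive measure. So there are rational numbers $\alpha,\beta$ and $\epsilon>0$ with $\beta-\alpha>s$ for which
\[
A=\{u<\alpha-\epsilon,\ v>\beta+\epsilon\}
\]
has positive measure. By Lemma \ref{Env}(ii), given finitely many subsets $B$ of $A$ of positive measure, there is one $f\in\F$ such that all the sets $B\cap\{f<\alpha\}$ and $B\cap\{f>\beta\}$ have positive measure.

Using this and the inner regularity of $\mu$, choose inductively functions $f_n\in\F$ and compact sets $K_w\subseteq A$ of positive measure, indexed by finite binary words $w$, such that for $w$ of length $n-1$,
\[
K_{w0}\subseteq K_w\cap\{f_n<\alpha\},\qquad K_{w1}\subseteq K_w\cap\{f_n>\beta\}.
\]
Along any infinite binary sequence these compact sets are nested, and so have a common point. Thus $(f_n)$ is Boolean $\sigma$-independent at levels $\alpha<\beta$, and $\Delta(\F)>s$. Letting $s\uparrow b$ proves (a).

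\head{Proof of (b):} Suppose that $\Delta(\F)>2\gamma$, and take a Boolean $\sigma$-independent sequence with $\beta-\alpha>2\gamma$. Given $L$, label $2^L$ of its terms as $f_E$, $E\subseteq\{1,\ldots,L\}$. For each $i\le L$ there is a point $x_i$ with $f_E(x_i)>\beta$ when $i\in E$ and $f_E(x_i)<\alpha$ when $i\notin E$. These points are distinct and are $\gamma$-shattered at level $(\alpha+\beta)/2$. Hence $\dim_\gamma(\F)=\infty$.

\head{Proof of (c):} By (a) and Lemma \ref{Basic}, it suffices to show that the supremum over i.i.d.\ processes is at least $\Delta(\F)$. Let $|f|\le c$ for all $f\in\F$, and let $(f_j)$ be Boolean $\sigma$-independent at levels $\alpha<\beta$. The Borel map $x\mapsto(I\{f_j(x)>\beta\})_{j\ge1}$ sends the Borel set $\bigcap_j(\{f_j<\alpha\}\cup\{f_j>\beta\})$ onto $\{0,1\}^\N$. By the Jankov--von Neumann theorem \cite[Theorems 18.1 and 21.10]{Kec}, it has a universally measurable right inverse.

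Fix $t\in(0,1)$, and let $\nu$ be the image of the Bernoulli$(t)$ product measure under this inverse. Under $\nu$ the events $\{f_j>\beta\}$ are independent with probability $t$, and $f_j<\alpha$ almost surely off the $j$th event. In particular $\nu f_j\le\alpha+2ct$. Let $\bX$ be i.i.d.\ with marginal $\nu$. For each $m$, with probability one some $f_j$ exceeds $\beta$ at all of $X_1,\ldots,X_m$. Therefore $\Gamma(\F:\bX)\ge\beta-\alpha-2ct$, and we let $t\to0$.\done

\appendix
\section{Appendix}

\subsection{$\beta$-Mixing Processes}\label{Beta}

We recall the blocking argument of \cite{ND}. Let $\bX\in\Erg(\mu)$ be $\beta$-mixing and let $\bX^0\in\Erg(\mu)$ be i.i.d. We claim that $\Gamma(\F:\bX)\le\Gamma(\F:\bX^0)$. By Lemma \ref{Basic} we may assume $\mu G<\infty$. Let $\bX^{(k)}=X_k,X_{2k},\ldots$. Splitting $\{1,\ldots,km\}$ into residue classes modulo $k$ gives
\[
\Gamma(\F:\bX)\le E\Gamma_{km}(\F:\bX)\le E\Gamma_m(\F:\bX^{(k)}).
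\]
The law of $(X_k,\ldots,X_{mk})$ is within $(m-1)\beta(k)$ of $\mu^m$ in total variation, where $\beta(k)\to0$ is the mixing coefficient. The variables $\Gamma_m(\F:\bX^{(k)})\le m^{-1}\sum_{i\le m}G(X_{ik})$ are uniformly integrable in $k$. So the right side tends to $E\Gamma_m(\F:\bX^0)$ as $k\to\infty$, and we take the infimum over $m$.

\subsection{Two Examples}\label{Examples}

In both examples we use that the asymptotic discrepancy of a finite union of families is the maximum of their asymptotic discrepancies.

\head{The family (\ref{example}).} Approximating a Borel set $B$ by cylinder sets shows that
\[
\sum_a\big|\mu(B\cap\{x(k)=a\})-2^{-k}\mu(B)\big|\to0\qquad\text{as }k\to\infty .
\]
If $\mu(B)>0$, the fraction of values $a$ with $\mu(B\cap\{x(k)=a\})=0$ therefore tends to zero. Hence the constant function $1$ is reachable. As $G\le1$, Theorem \ref{Main} gives $b=1$.

Now let $\bX$ be i.i.d. Discarding the finitely many functions with $k<K$ does not change $\Gamma$. With probability at least $1-m^22^{-K}$, no two of $X_1,\ldots,X_m$ agree in any coordinate $k\ge K$. On this event the remaining family has $\Gamma_m\le\max(1/m,2^{-K})$. Lemma \ref{Basic}(ii) and the limit $K\to\infty$ give $\Gamma\le1/m$ for every $m$.

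\head{Cosets of prime order.} Let $u_1,\ldots,u_N$ be integrable functions on $\R/\Z$ with $\mu u_l<1$. The Riemann sums $p^{-1}\sum_{j<p}u_l(x+j/p)$ converge to $\mu u_l$ in $L^1(\mu)$. For a large prime $p$ there is thus a coset on which every $u_l$ has average less than one, and its indicator lies below none of the $u_l$. An $\epsilon$-bracket containing a function of mean zero has an upper endpoint with integral at most $\epsilon$. So finitely many such brackets cannot cover $\F$ if $\epsilon<1$.

Let $\bX\in\Erg(\mu)$. Here $\Gamma_m$ is the largest relative frequency of a coset among $X_1,\ldots,X_m$. It is measurable, and Kingman's theorem again gives $\Gamma=\inf_mE\Gamma_m$. Let $R_m$ be the largest relative frequency of a single point. Partitioning the circle into short arcs and using the ergodic theorem shows that $ER_m\to0$. The cosets of a fixed order $p$ have discrepancy at most $pR_m$, so discarding the primes $p\le K$ does not change $\Gamma$. Two distinct points share a coset for at most one prime. Hence, for fixed $m$, the discrepancy of the remaining family decreases to $R_m$ as $K\to\infty$. It follows that $\Gamma\le ER_m$ for every $m$, and so $\Gamma=0$.

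\begin{thebibliography}{99}

\bibitem{ANvc} T.~M. Adams and A.~B. Nobel. Uniform convergence of Vapnik--Chervonenkis classes under ergodic sampling. \emph{Ann. Probab.} 38:1345--1367, 2010.

\bibitem{ANgap} T.~M. Adams and A.~B. Nobel. The gap dimension and uniform laws of large numbers for ergodic processes. arXiv:1007.2964, 2010.

\bibitem{ANbr} T.~M. Adams and A.~B. Nobel. Uniform approximation and bracketing properties of VC classes. arXiv:1007.4037, 2010.

\bibitem{ANce} T.~M. Adams and A.~B. Nobel. A counterexample concerning the extension of uniform strong laws to ergodic processes. In \emph{From Probability to Statistics and Back}, IMS Collections, pages 1--4, 2013.

\bibitem{ANmean} T.~M. Adams and A.~B. Nobel. Entropy and the uniform mean ergodic theorem for a family of sets. \emph{Trans. Amer. Math. Soc.} 369:605--622, 2017. arXiv:1403.2457.

\bibitem{AMMSW} S.~Aiyer, Y.~Mansour, S.~Moran, H.~Shao and T.~Waknine. Scale-sensitive shattering: learnability and evaluability at optimal scale. arXiv:2605.13684, 2026.

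\bibitem{ABCH} N.~Alon, S.~Ben-David, N.~Cesa-Bianchi and D.~Haussler. Scale-sensitive dimensions, uniform convergence, and learnability. \emph{J. ACM} 44:615--631, 1997.

\bibitem{AHMW} N.~Alon, S.~Hanneke, S.~Moran and T.~Waknine. Uniform convergence at optimal rate and scale. arXiv:2610.24336, 2026.

\bibitem{Blum} J.~R. Blum. On the convergence of empiric distribution functions. \emph{Ann. Math. Statist.} 26:527--529, 1955.

\bibitem{BFT} J.~Bourgain, D.~H. Fremlin and M.~Talagrand. Pointwise compact sets of Baire-measurable functions. \emph{Amer. J. Math.} 100:845--886, 1978.

\bibitem{Bradley} R.~C. Bradley. Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab. Surv.} 2:107--144, 2005.

\bibitem{DeH} J.~DeHardt. Generalizations of the Glivenko--Cantelli theorem. \emph{Ann. Math. Statist.} 42:2050--2055, 1971.

\bibitem{Kal} O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd edition. Springer, 2002.

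\bibitem{Kec} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{MB} M.~Madiman and A.~Barron. Generalized entropy power inequalities and monotonicity properties of information. \emph{IEEE Trans. Inform. Theory} 53:2317--2329, 2007.

\bibitem{ND} A.~B. Nobel and A.~Dembo. A note on uniform laws of averages for dependent processes. \emph{Statist. Probab. Lett.} 17:169--172, 1993.

\bibitem{PW} G.~Peskir and M.~Weber. The uniform ergodic theorem for dynamical systems. In \emph{Convergence in Ergodic Theory and Probability}. de Gruyter, 1996.

\bibitem{Steele} J.~M. Steele. Empirical discrepancies and subadditive processes. \emph{Ann. Probab.} 6:118--127, 1978.

\bibitem{Stute} W.~Stute. On a generalization of the Glivenko--Cantelli theorem. \emph{Z. Wahrsch. Verw. Gebiete} 35:167--175, 1976.

\bibitem{Tal} M.~Talagrand. The Glivenko--Cantelli problem. \emph{Ann. Probab.} 15:837--870, 1987.

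\bibitem{Top} F.~Tops{\o}e. Uniformity in convergence of measures. \emph{Z. Wahrsch. Verw. Gebiete} 39:1--30, 1977.

\bibitem{vH} R.~van Handel. The universal Glivenko--Cantelli property. \emph{Probab. Theory Related Fields} 155:911--934, 2013. arXiv:1009.4434.

\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis. Necessary and sufficient conditions for the uniform convergence of means to their expectations. \emph{Theory Probab. Appl.} 26:532--553, 1981.

\end{thebibliography}

\end{document}
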